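\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\mq}{\mathbb Q}
\newcommand{\sym}{\mathrm{sym}^2}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{mycoro}[mytheo]{Corollary}
\newtheorem{mylemma}[mytheo]{Lemma}
\newtheorem{myprop}[mytheo]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Moments of symmetric-square $L$-functions in unit intervals at the special points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lindel\"of-on-average bound for the second moment of $L(\sym u_j,1/2+2it_j)$, where $u_j$ runs over the Hecke--Maass cusp forms with $|t_j-T|\le 1$. The conductor at these points is as small as at $s=1/2$, where the corresponding bound is an open problem that we do not solve. Our result is a case of an estimate valid at every height $U\ge1$, which includes the conductor-dropping range excluded by Khan and Young. When $V=1+|U-2t_j|$ is at most $t_j^{1/2}$, we also obtain the hybrid bound $L(\sym u_j,1/2+iU)\ll t_j^{1/2+\eps}V^{13/84}$, whose exponent in $V$ is below Weyl's $1/6$.
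\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $u_j$ be a Hecke--Maass cusp form for $SL_2(\mz)$ with spectral parameter $t_j>0$. For $U\ge0$, the analytic conductor of $L(\sym u_j,1/2+iU)$ has size
\[
(1+U)(t_j+U)(1+|U-2t_j|).
\]
It drops to $t_j^2$ in two places: at the central point $U=0$ and at the \emph{special point} $U=2t_j$. Both lie outside the scope of Nelson's subconvexity theorem \cite{N2}. The Lindel\"of hypothesis predicts that
\begin{equation}\label{eq:goal}
\sum_{|t_j-T|\le\Delta}|L(\sym u_j,1/2+iU)|^2\ll \Delta T^{1+\eps}
\end{equation}
for $1\le\Delta\le T$ and $U\ll T$. At either of the two points one needs $\Delta=1$ for \eqref{eq:goal} to recover the convexity bound for a single term.

Iwaniec and Michel \cite{IM} proved an estimate of this strength in the level aspect; see also \cite{Bl}. In the spectral aspect, Khan and Young \cite{KY} proved \eqref{eq:goal} at the central point for $\Delta\ge T^{1/5+\eps}$, improving Lam's exponent $1/3$ \cite{La}, and singled out $\Delta=1$ as the goal. Recent work on short intervals includes \cite{BF2,P1}. Khan and Young also proved \eqref{eq:goal} for $U\le(2-\delta)T$ and $\Delta\ge T^{1+\eps}U^{-2/3}$, and Balkanova and Frolenkov \cite{BF1} shortened these intervals in part of the range. These results do not reach the special point. Moments at special points have been studied mainly for Rankin--Selberg convolutions with a fixed form, as in \cite{Lu,P2}.

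\subsection{Main results}
Throughout the paper we write $V=1+|U-2T|$.

\begin{mytheo}\label{thm:main}
Let $T\ge2$, $1\le\Delta\le T$ and $U\ge1$. Then
\[
\sum_{|t_j-T|\le\Delta}|L(\sym u_j,1/2+iU)|^2\ll (TU)^{\eps}\Big(\Delta T+\frac{(T+U)^{5/3}V^{1/3}}{U^{2/3}}\Big).
\]
In particular, if $T\le U\le 3T$, then \eqref{eq:goal} holds whenever $\Delta\ge V^{1/3}$.
\end{mytheo}

For $U\le(2-\delta)T$ this is a new and shorter proof of \cite[Theorem 1.1]{KY}. The point of the theorem is that the admissible interval shrinks to bounded length as $U$ approaches $2T$.

\begin{mycoro}\label{cor:special}
For $T\ge2$ we have
\[
\sum_{|t_j-T|\le1}|L(\sym u_j,1/2+2it_j)|^2\ll T^{1+\eps}.
\]
\end{mycoro}
\begin{proof}
We may take $T$ large. For $|U|\le3T$, a contour shift shows that $L(\sym u_j,1/2+iU)=P_j(U)+O(T^{-100})$, where $P_j$ is the Dirichlet series smoothly truncated at $T^{10}$. The frequencies of $P_j$ are $O(\log T)$, so $P_j$ equals its convolution with $(\log T)h(U\log T)$ for a fixed Schwartz function $h$. Since $P_j\ll T^{O(1)}$, Cauchy's inequality gives
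\[
|L(\sym u_j,1/2+2it_j)|^2\ll 1+\log T\int_{|U-2T|\le T^{\eps}}|L(\sym u_j,1/2+iU)|^2\,dU.
\]
Now sum over $j$ and apply Theorem \ref{thm:main} with $\Delta=1$.
\end{proof}

The sum has $\asymp T$ terms for large $T$, so this is a Lindel\"of-on-average bound in every unit interval. Near the special point we can also improve the exponent $1/3$.

\begin{mytheo}\label{thm:subweyl}
Let $(\kappa,\lambda)$ be an exponent pair. If $T\ge2$ and $V\le T^{1/2}$, then
\[
\sum_{|t_j-T|\le1}|L(\sym u_j,1/2+iU)|^2\ll T^{1+\eps}V^{\kappa+\lambda-1/2}.
\]
In particular, the sum is $O(T^{1+\eps}V^{13/42})$.
\end{mytheo}

The last claim uses Bourgain's pair $(\frac{13}{84}+\eps,\frac{55}{84}+\eps)$ \cite{Bo}. The exponent pair conjecture would give \eqref{eq:goal} with $\Delta=1$ for all $V\le T^{1/2}$. Keeping one term in each theorem gives the following bounds, to be compared with the convexity bound $t_j^{1/2+\eps}V^{1/4}$.

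\begin{mycoro}
Let $t_j\le U\le3t_j$ and $V=1+|U-2t_j|$. Then
\[
L(\sym u_j,1/2+iU)\ll t_j^{1/2+\eps}V^{1/6},
\]
and $1/6$ may be replaced by $13/84$ if $V\le t_j^{1/2}$.
\end{mycoro}

These results fall short of the main open problems discussed in \cite{KY}. We prove nothing new at $s=1/2$, and at the special point itself we obtain only the convexity bound for an individual value.

\subsection{Overview}
We use no trace formula. Let $\theta$ be the theta function attached to an even function $v$ on $\mr$, and let $E$ be a half-integral weight Eisenstein series with parameter $U/2$, normalized to have size $1$ on average. By Shimura's integral \cite{Sh}, the inner product of $\theta E$ with a vector in the representation generated by $u_j$ is essentially $L(\sym u_j,1/2+iU)$ times a local factor $\ell_j$. If we ignore the cusp, then Bessel's inequality gives
\[
\sum_j|\ell_j|^2\,|L(\sym u_j,1/2+iU)|^2\ll\sup|\theta|^2.
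\]
The local factor is governed by the two operators
\begin{equation}\label{eq:Dj}
\partial^2=\frac{d^2}{dr^2}\qquad\text{and}\qquad \mathcal D_j=\frac{d^2}{dr^2}+\frac{4t_j^2+1/4}{r^2}.
\end{equation}
Suppose that $v$ is an eigenfunction of the first and $r^{iU}v$ is an eigenfunction of the second, each up to an error of size $X$. Then we can arrange that $|\ell_j|^2\approx1/X$.

If $U=2T$ and $v$ is a fixed bump function, the potential in $\mathcal D_j$ cancels the second derivative of $r^{iU}$, and we may take $X=T$. For other $U$ we use a short wave packet, for which $\theta$ is still bounded. For Theorem \ref{thm:subweyl} we instead let $v$ carry the oscillation $r^{i(2T-U)}$. Then $\theta$ becomes an exponential sum of length $V^{1/2}$. In all cases the growth of $\theta$ in the cusp is handled by the quadratic large sieve.

Several of these ideas come from earlier work. Nelson \cite{N1} studied symmetric-square $L$-functions through products of theta functions with half-integral weight forms. The use of well-chosen vectors with Bessel's inequality and sup-norm bounds goes back to Bernstein and Reznikov \cite{BR}; see also \cite{MV}. Our vector at the special point is an analytic newvector in the sense of \cite{JN}. The wave packets are in the spirit of those in \cite{BR,BJN}.

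\subsection{Notational conventions}
We write $e(x)=e^{2\pi ix}$. The value of $\eps>0$ may change from line to line. Implied constants may depend on $\eps$ and on the exponent pair. Unlabelled norms are $L^2$-norms. We fix a nonzero smooth function $\psi\ge0$ supported in $[-1/2,1/2]$.

\section{Automorphic forms}
Let $G=SL_2(\mr)$, $\Gamma=SL_2(\mz)$, and
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad \bar n(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix}.
\]
We use the Haar measure $y^{-2}dx\,dy\,du$ on $G/\{\pm1\}$ in the coordinates $n(x)a(y)\bar n(u)$. Define $\mathbf e,\mathbf h,\mathbf f$ by $n(x)=\exp(x\mathbf e)$, $a(e^{2x})=\exp(x\mathbf h)$ and $\bar n(x)=\exp(x\mathbf f)$.

For a smooth vector $f$ in a unitary representation, let $\mathcal S_d(f)$ be the sum of the norms of $\mathbf xf$ over the monomials $\mathbf x$ in $\mathbf e,\mathbf h,\mathbf f$ of degree at most $d$. Translation by an element of a fixed compact set changes $\mathcal S_d$ by a bounded factor. Translation by $a(y)$ changes $\mathcal S_1$ by a factor of at most $y+y^{-1}$.

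\subsection{Symmetric-square $L$-functions}
If $\lambda_j(n)$ are the Hecke eigenvalues of $u_j$, then
\[
L(\sym u_j,z)=\zeta(2z)\sum_{m\ge1}\lambda_j(m^2)m^{-z}\qquad(\mathrm{Re}\,z>1).
\]
This function is entire. We have $t_j>1$, and $L(\sym u_j,1)\ll t_j^\eps$ by \cite[Theorem 8.3]{Iw}.

\subsection{The Kirillov model}
Let $\pi_j\subset L^2(\Gamma\backslash G)$ be the representation generated by $u_j$. For smooth $f\in\pi_j$ and $y>0$ put
\[
W_f(\pm y)=\int_0^1f(n(x)a(y))e(\mp x)\,dx,\qquad \|f\|_*^2=\int_{\mr^\times}|W_f(y)|^2\frac{dy}{|y|}.
\]
We need three standard facts; see \cite[\S2]{BH}. For $n\ge1$ the $n$-th Fourier coefficient of $f(n(x)a(y))$ is $\lambda_j(n)n^{-1/2}W_f(ny)$. Every function in $C_c^\infty(\mr^\times)$ is of the form $W_f$. Finally, with an absolute constant $c_0>0$,
\begin{equation}\label{eq:norm}
\|f\|^2=c_0L(\sym u_j,1)\|f\|_*^2.
\end{equation}
Sobolev norms on $\pi_j$ are formed with $\|\cdot\|_*$. For $r>0$ we set $\beta_f(r)=r^{-1/2}W_f(r^2)$.

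\begin{mylemma}\label{lem:kirillov}
We have $\beta_{\mathbf ff}=\frac{i}{8\pi}\mathcal D_j\beta_f$ and $\beta_f(r)\ll\min(r^{1/2},r^{-1/2})\mathcal S_2(f)$.
\end{mylemma}
\begin{proof}
The elements $\mathbf e$ and $\mathbf h$ act on $W_f$ by $2\pi iy$ and $2y\partial_y$. The Casimir element $\frac14\mathbf h^2-\frac12\mathbf h+\mathbf{ef}$ acts by $-\frac14-t_j^2$. Hence
\begin{equation}\label{eq:ode}
W_{\mathbf ff}=\frac{i}{2\pi y}\big((y\partial_y-\tfrac12)^2+t_j^2\big)W_f,
\end{equation}
which is the first claim after the substitution $y=r^2$.

The Sobolev inequality in the variable $\log y$ gives $|W_f|+|yW_f'|\ll\mathcal S_2(f)$, which settles the case $r\ge1$. By \eqref{eq:ode}, the function $b(x)=e^{-x/2}W_f(e^x)$ satisfies $b''+t_j^2b=-2\pi ie^{x/2}W_{\mathbf ff}(e^x)$. Since $t_j>1$, variation of parameters gives, for $x\le0$,
\[
|b(x)|\le|b(0)|+|b'(0)|+2\pi\int_0^1y^{1/2}|W_{\mathbf ff}(y)|\frac{dy}y\ll\mathcal S_2(f).\qedhere
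\]
\end{proof}

\subsection{Theta functions and Eisenstein series}
Let $\widetilde G$ be the metaplectic double cover of $G$. Let $\widetilde\Gamma$ and $K$ be the preimages of $\Gamma$ and $SO(2)$, and give $K$ its probability Haar measure. We lift $n$, $a$ and $\bar n$ to one-parameter subgroups and put $w=n(-1)\bar n(1)n(-1)$. Then $w$ and $n(1)$ generate $\widetilde\Gamma$, and $w^2$ generates the center of $\widetilde G$. Let
\[
\mathfrak S=\{n(x)a(y)k:\ |x|\le1/2,\ y\ge1/2,\ k\in K\}.
\]
The Weil representation $\omega$ of $\widetilde G$ on $L^2(\mr)$ satisfies
\begin{gather*}
\omega(n(x))v(r)=e(xr^2)v(r),\qquad \omega(a(y))v(r)=y^{1/4}v(y^{1/2}r),\\
\omega(\bar n(u))=\exp\Big(\frac{iu}{8\pi}\partial^2\Big),\qquad \omega(w)v(r)=\sqrt2\,e(-\tfrac18)\int_\mr v(r')e(-2rr')\,dr'.
\end{gather*}
It preserves the Schwartz space and normalizes the group generated by translations and modulations; see \cite[Chapter 4]{Fo}. For a Schwartz function $v$ and $\nu\in\{0,1\}$ put
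\[
\theta_\nu(g;v)=\sum_{m\in\mz+\nu/2}(\omega(g)v)(m),
\]
and let $\Theta$ be the column vector with entries $\theta_0,\theta_1$. Poisson summation gives $\Theta(\gamma g;v)=\rho(\gamma)\Theta(g;v)$ for $\gamma\in\widetilde\Gamma$, where $\rho$ is the unitary representation with
\[
\rho(n(1))=\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad\rho(w)=\frac{e(-1/8)}{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]

Let $I(s)$ be the space of smooth functions $\varphi$ on $\widetilde G$ with $\varphi(w^2g)=i\varphi(g)$ and $\varphi(n(x)a(y)g)=y^s\varphi(g)$. When $\mathrm{Re}\,s=1/2$, right translation preserves the norm
\[
\|\varphi\|^2=\int_\mr|\varphi(\bar n(u))|^2du=\int_\mr|\varphi(wn(x))|^2dx=\pi\int_K|\varphi(k)|^2dk.
\]
With $\widetilde\Gamma_\infty=\langle n(1),w^2\rangle$, define for $\mathrm{Re}\,s>1$
\[
E_\nu(g)=\sum_{\gamma\in\widetilde\Gamma_\infty\backslash\widetilde\Gamma}\rho_{0\nu}(\gamma)\varphi(\gamma g).
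\]
We always write $z=2s-1/2$. Thus $s=1/2+iU/2$ corresponds to $z=1/2+iU$.

\section{The quadratic large sieve}
For $D\equiv0,1\pmod4$, let $N_D(q)$ be the number of $x\bmod 2q$ with $x^2\equiv D\pmod{4q}$, and put
\[
\mathscr L_D(z)=\frac{\zeta(2z)}{\zeta(z)}\sum_{q\ge1}\frac{N_D(q)}{q^z}.
\]
By \cite[Proposition 3]{Z} we have $\mathscr L_0(z)=\zeta(2z-1)$. If $D=dl^2$, with $d$ a fundamental discriminant or $1$, the same proposition gives
\[
\mathscr L_D(z)=L(z,\chi_d)\sum_{q\mid l}\mu(q)\chi_d(q)q^{-z}\sigma_{1-2z}(l/q).
\]
The finite sum is $O(l^\eps)$ for $\mathrm{Re}\,z\ge1/2$. Heath-Brown's inequality \cite{HB} and the approximate functional equation give, as in \cite[\S3]{KY},
\[
\sum_{|d|\le Y}|L(1/2+iU,\chi_d)|^2\ll(YU)^\eps\big(Y+(YU)^{1/2}\big)\qquad(Y,U\ge1).
\]
Partial summation and a sum over $l$ yield
\begin{equation}\label{eq:HB}
\sum_{0<|D|\le Y}\frac{|\mathscr L_D(1/2+iU)|^2}{|D|^{1/2}}\ll(YU)^\eps\big(Y^{1/2}+U^{1/2}\big).
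\end{equation}

\section{Character sum evaluations}
The Fourier expansion of $E_\nu$ is classical. We derive it because we need it for an arbitrary $\varphi$. Put
\[
J(\xi,g)=\int_\mr\varphi(wn(x)g)e(\xi x)\,dx.
\]

\begin{mylemma}\label{lem:fourier}
We have
\[
E_\nu(n(x)a(y)k)=\delta_{\nu=0}\,y^s\varphi(k)+\frac{e(-1/8)\,y^{1-s}}{\sqrt2\,\zeta(2z)}\sum_{D\equiv\nu\ (4)}\mathscr L_D(z)J\Big(\frac{Dy}4,k\Big)e\Big(-\frac{Dx}4\Big).
\]
\end{mylemma}
\begin{proof}
The nontrivial cosets are represented by $\gamma=n(\bar d/c)a(c^{-2})wn(d/c)$, where $c\ge1$, $(c,d)=1$ and $d\bar d\equiv1\pmod c$. In the sum defining $\theta_0(\gamma;v)$, split $m$ into classes $b\bmod c$ and apply Poisson summation. This gives
\[
\theta_0(\gamma;v)=\frac{e(-1/8)}{\sqrt{2c}}\sum_{r\in\frac12\mz}v(r)\sum_{b\bmod c}e\Big(\frac{\bar db^2-2br+dr^2}c\Big),
\]
and $\rho_{0\nu}(\gamma)$ is the coefficient of $v(\nu/2)$.

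Since $E_\nu(n(1)g)=e(-\nu/4)E_\nu(g)$, only the frequencies $-D/4$ with $D\equiv\nu\pmod4$ occur. Unfolding the sum over $d$, we see that the nontrivial cosets contribute
\[
J(D/4,g)\sum_{c\ge1}c^{-2s}\sideset{}{^*}\sum_{d\bmod c}\rho_{0\nu}(\gamma)e\Big(-\frac{Dd}{4c}\Big)
\]
to the coefficient of $e(-Dx/4)$ in $E_\nu(n(x)g)$. After the substitution $b\mapsto db$, the inner sum is $e(-1/8)(2c)^{-1/2}$ times
\[
\sum_{b\bmod c}\ \sideset{}{^*}\sum_{d\bmod c}e\Big(\frac dc\cdot\frac{(2b-\nu)^2-D}4\Big)=c\sum_{q\mid c}\mu(c/q)N_D(q).
\]
Now sum over $c$ and use $J(\xi,a(y)k)=y^{1-s}J(\xi y,k)$.
\end{proof}

Let $\varphi$ vary holomorphically with $s$. For $\xi\ne0$, integration by parts shows that $J(\xi,k)$ is entire in $s$ and decays rapidly as $|\xi|\to\infty$. The integral $J(0,k)$ is the standard intertwining operator, which is holomorphic off the real axis. So Lemma \ref{lem:fourier} continues $E_\nu$ to $\mathrm{Re}\,s\ge1/2$, $\mathrm{Im}\,s>0$, with polynomial growth on $\mathfrak S$.

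\section{Oscillatory integrals}
In this section $s=1/2+iU/2$ with $U\ge1$. For $\xi\ne0$, the function $J(\xi,k)$ is the $L^2$ Fourier transform of $x\mapsto\varphi(wn(x)k)$. Put $M(\xi)=\int_K|J(\xi,k)|^2dk$. Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int_\mr M(\xi)\,d\xi=\|\varphi\|^2,\qquad\int_\mr\xi^2M(\xi)\,d\xi\ll\mathcal S_1(\varphi)^2.
\end{equation}

\begin{mylemma}\label{lem:J}
For $\varphi\in I(s)$ and $Y\ge1$ we have
\[
\int_K|J(0,k)|^2dk\ll U^{-1}\|\varphi\|^2,\qquad\int_{|\xi|\le Y}M(\xi)\,d\xi\ll(Y/U)^{1/2}\|\varphi\|^2.
\]
\end{mylemma}
\begin{proof}
Let $k_\vartheta=\exp(\vartheta(\mathbf e-\mathbf f))$. The space $I(s)$ has an orthogonal basis of functions with $\varphi_\sigma(k_\vartheta)=e^{i\sigma\vartheta}$, where $\sigma$ runs over a class of half-integers modulo $2$. The intertwining operator is diagonal in this basis. Up to a factor of modulus $1$, its eigenvalue is the continuation of
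\[
\int_{-\pi/2}^{\pi/2}(\cos\vartheta)^{2s-2}e^{i\sigma\vartheta}d\vartheta=\frac{\pi2^{2-2s}\Gamma(2s-1)}{\Gamma(s+\sigma/2)\Gamma(s-\sigma/2)}.
\]
Since $\bar s=1-s$, the reflection formula shows that this has modulus $2|\Gamma(iU)\sin\pi(s+\sigma/2)|\ll U^{-1/2}$. This proves the first bound.

For the second, we claim that there is an absolute constant $x_0>0$ such that, uniformly in $\sigma$,
\begin{equation}\label{eq:matrix}
\langle n(x)\varphi_\sigma,\varphi_\sigma\rangle\ll(U|x|)^{-1/2}\qquad(0<|x|\le x_0).
\end{equation}
By the Cartan decomposition we may replace $n(x)$ by $a(e^{2t})$ with $q=\tanh t\asymp|x|$. The inner product is then a bounded multiple of
\[
\int_0^\pi|1-qe^{-2i\vartheta}|^{-1}\exp\Big(-i\,\mathrm{Re}\big[(U+i\sigma)\log(1-qe^{-2i\vartheta})\big]\Big)d\vartheta.
\]
The phase is $q|U+i\sigma|\big(\cos(2\vartheta-\vartheta_0)+O(q)\big)$ for some $\vartheta_0$, and the first three derivatives of the error term are also $O(q)$. For small $q$, van der Corput's first and second derivative tests give \eqref{eq:matrix}.

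Choose a Schwartz function $h\ge0$ with $h\ge1$ on $[-1,1]$ and $\widehat h$ supported in $[-x_0,x_0]$. By Plancherel's theorem,
\[
\int_\mr M(\xi)h(\xi/Y)\,d\xi\ll Y\int_{|x|\le x_0/Y}\Big|\int_K\langle n(x)k\varphi,k\varphi\rangle\,dk\Big|\,dx.
\]
If $\varphi=\sum c_\sigma\varphi_\sigma$, the integral over $K$ equals $\sum|c_\sigma|^2\langle n(x)\varphi_\sigma,\varphi_\sigma\rangle$. Inserting \eqref{eq:matrix} completes the proof.
\end{proof}

\section{Start of proof}
From now on $v$ is an even Schwartz function. The function
\[
\Psi(g)=E_0(g)\theta_0(g;v)+E_1(g)\theta_1(g;v)
\]
equals $\sum_\gamma\varphi(\gamma g)\theta_0(\gamma g;v)$ for $\mathrm{Re}\,s>1$, so it is defined on $\Gamma\backslash G$. Translating $v$ and $\varphi$ by the same element translates $\Psi$. We first bound the cuspidal part of $\Psi$.

\begin{myprop}\label{prop:bessel}
Let $U\ge1$, $\varphi\in I(1/2+iU/2)$, $P\ge2U$ and $B>0$. Suppose that $\Theta(g;v)\ll By^{1/4}$ for $g=n(x)a(y)k\in\mathfrak S$, and that
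\[
\|v\|\ll B,\qquad\|rv\|+\|v'\|\ll PB,\qquad\mathcal S_1(\varphi)\ll P\|\varphi\|.
\]
Then for any nonzero smooth vectors $f_j\in\pi_j$,
\[
\sum_j\frac{|\langle\Psi,f_j\rangle|^2}{\|f_j\|^2}\ll P^\eps B^2\|\varphi\|^2.
\]
\end{myprop}
\begin{proof}
Write $E_0=C+E_0^*$, where $C=y^s\varphi(k)+y^{1-s}\varphi^\sharp(k)$ is the constant term. The functional equation gives $\zeta(2iU)/\zeta(1+2iU)\ll U^{1/2}$. So Lemmas \ref{lem:fourier} and \ref{lem:J} show that
\begin{equation}\label{eq:const}
|C|^2\le yH(k),\qquad\text{where }H=2|\varphi|^2+2|\varphi^\sharp|^2\text{ and }\int_KH\,dk\ll\|\varphi\|^2.
\end{equation}
Put $v_k=\omega(k)v$ and write $\theta_0=y^{1/4}v_k(0)+\theta_0^*$. On the standard fundamental domain, the function $1_{y>1}Cy^{1/4}v_k(0)$ does not depend on $x$, so it is orthogonal to every cusp form. By Bessel's inequality it suffices to bound the squared norms of the three remaining parts of $\Psi$, namely
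\[
1_{y\le1}C\theta_0,\qquad1_{y>1}C\theta_0^*,\qquad E_0^*\theta_0+E_1\theta_1.
\]
We integrate over $\mathfrak S$ against $y^{-2}dx\,dy\,dk$. The first part contributes $O(B^2\|\varphi\|^2)$ by \eqref{eq:const}.

For the second part, Parseval's identity in $x$ gives the bound
\[
\ll\int_KH(k)\sum_{m\ge1}\int_1^\infty|v_k(m\sqrt y)|^2\frac{dy}{\sqrt y}\,dk\ll\int_KH(k)\int_1^\infty|v_k(r)|^2\log(2r)\,dr\,dk.
\]
We have $\|v_k\|\ll B$ and $\|rv_k\|\ll\|rv\|+\|v'\|\ll PB$. By H\"older's inequality the inner integral is $O(P^\eps B^2)$, which suffices.

For the third part we use the bound on $\Theta$, then Lemma \ref{lem:fourier} with Parseval's identity, and $1/\zeta(1+2iU)\ll U^\eps$. The contribution is $O(U^\eps B^2)$ times
\[
\sum_{D\ne0}|\mathscr L_D(z)|^2\int_{1/2}^\infty M\Big(\frac{Dy}4\Big)\frac{dy}{\sqrt y}\ll\int_{|\xi|\ge1/8}\frac{M(\xi)}{|\xi|^{1/2}}\sum_{0<|D|\le8|\xi|}\frac{|\mathscr L_D(z)|^2}{|D|^{1/2}}\,d\xi.
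\]
By \eqref{eq:HB} this is
\[
\ll\int_{|\xi|\ge1/8}M(\xi)(U|\xi|)^\eps\Big(1+\frac{U^{1/2}}{|\xi|^{1/2}}\Big)d\xi.
\]
Each dyadic range with $|\xi|\le U$ contributes $O(U^\eps\|\varphi\|^2)$ by Lemma \ref{lem:J}. The range $|\xi|>U$ contributes $O(P^\eps\|\varphi\|^2)$ by \eqref{eq:planch} and H\"older's inequality.
\end{proof}

Next we compute the inner products. For smooth $f\in\pi_j$ put
\[
\Lambda(v,f)=\int_0^\infty r^{iU-1}v(r)\overline{\beta_f(r)}\,dr.
\]
Lemma \ref{lem:kirillov} and the bound $\sup|v|\le\|v\|+\|v'\|$ give
\begin{equation}\label{eq:crude}
\Lambda(v,f)\ll(\|v\|+\|v'\|)\mathcal S_2(f).
\end{equation}
Each $\phi\in C_c^\infty(\mr)$ determines a holomorphic family $\varphi\in I(s)$ by the condition $\varphi(\bar n(u))=\phi(u)$. Shimura's integral takes the following form.

\begin{mylemma}\label{lem:unfold}
For this $\varphi$ and $s=1/2+iU/2$ with $U\ge1$, we have
\[
\langle\Psi,f\rangle=\frac{4L(\sym u_j,1/2+iU)}{\zeta(1+2iU)}\int_\mr\phi(u)\,\Lambda\big(\omega(\bar n(u))v,\bar n(u)f\big)\,du.
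\]
\end{mylemma}
\begin{proof}
Write $v_u=\omega(\bar n(u))v$ and $f_u=\bar n(u)f$. For large $\mathrm{Re}\,s$, we unfold and integrate over $x$ to get
\[
\langle\Psi,f\rangle=2\sum_{m\ge1}\frac{\lambda_j(m^2)}m\int_\mr\phi(u)\int_0^\infty y^{s+1/4}v_u(m\sqrt y)\overline{W_{f_u}(m^2y)}\,\frac{dy}{y^2}\,du.
\]
The substitution $y=r^2/m^2$ turns this into
\[
4\sum_{m\ge1}\frac{\lambda_j(m^2)}{m^z}\int_\mr\phi(u)\int_0^\infty r^{2s-2}v_u(r)\overline{\beta_{f_u}(r)}\,dr\,du.
\]
The integral is holomorphic for $\mathrm{Re}\,s>1/4$ by Lemma \ref{lem:kirillov}. Since $f$ decays rapidly in the cusp, both sides continue to $s=1/2+iU/2$.
\end{proof}

\section{The behavior of $\Lambda$}
We now reduce both theorems to the choice of one function $v$. Recall the operators \eqref{eq:Dj}.

\begin{myprop}\label{prop:criterion}
Let $X\ge2$, $B\ge1$ and $1\le U\ll X$. Let $\mathcal J$ be a set of indices with $t_j\ll X$. Let $v$ be even, smooth and supported in $1/2\le|r|\le2$, with $\|v\|\asymp1$. Put $\beta(r)=r^{iU}v(r)$ for $r>0$. Assume the following.
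\begin{enumerate}
\item There are real numbers $\mu_1,\mu_2\ll X^2$ such that, for all $j\in\mathcal J$ and all integers $p,l\ge0$,
\[
\|\partial^l(\partial^2+\mu_1)^pv\|+\|\partial^l(\mathcal D_j+\mu_2)^p\beta\|\ll_{p,l}X^{p+l}.
\]
\item For some $y_0$ with $X^{-1}\ll y_0\le1$, we have $\Theta(g;\omega(a(y_0))v)\ll By^{1/4}$ on $\mathfrak S$.
\end{enumerate}
Then
\[
\sum_{j\in\mathcal J}|L(\sym u_j,1/2+iU)|^2\ll B^2X^{1+\eps}.
\]
\end{myprop}
\begin{proof}
Choose $f_j\in\pi_j$ with $\beta_{f_j}=\beta$ and $W_{f_j}(y)=0$ for $y<0$. Then $\|f_j\|^2\ll X^\eps$ by \eqref{eq:norm}. Put $\mu=(\mu_1-\mu_2)/8\pi$ and
\[
F_j(u)=e^{i\mu u}\Lambda\big(\omega(\bar n(u))v,\bar n(u)f_j\big).
\]
Then $F_j(0)=\int_0^\infty|v(r)|^2dr/r\asymp1$. We show that $F_j$ is nearly constant on an interval of length about $1/X$.

Let $v^{[p]}=(\partial^2+\mu_1)^pv$ and $f_j^{[q]}=(-8\pi i\mathbf f+\mu_2)^qf_j$. By Lemma \ref{lem:kirillov}, the vector $f_j^{[q]}$ corresponds to the function $(\mathcal D_j+\mu_2)^q\beta$. As $\Lambda$ is conjugate-linear in its second argument,
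\[
F_j^{(n)}(u)=\Big(\frac i{8\pi}\Big)^ne^{i\mu u}\sum_{p+q=n}(-1)^q\binom np\Lambda\big(\omega(\bar n(u))v^{[p]},\bar n(u)f_j^{[q]}\big).
\]
At $u=0$ the integrals are over $[1/2,2]$, so Cauchy's inequality and (1) give $F_j^{(n)}(0)\ll_nX^n$.

For $|u|\le1$ we use \eqref{eq:crude}. The operator $\omega(\bar n(u))$ is unitary and commutes with $\partial$. The elements $\mathbf e,\mathbf h,\mathbf f$ act on $\beta_f$ by $2\pi ir^2$, $r\partial+\frac12$ and $\frac i{8\pi}\mathcal D_j$, so (1) gives $\mathcal S_2(f_j^{[q]})\ll_qX^{q+4}$. Hence $F_j^{(n)}(u)\ll_nX^{n+5}$.

Take $0<\eps<1$ and $\delta=cX^{-1-\eps}$, where $c>0$ is small in terms of $\eps$. Taylor's theorem to an order $n>5/\eps$ gives
\[
|F_j(u)-F_j(0)|\le\tfrac12F_j(0)\qquad(|u|\le\delta).
\]
Choose $\phi(u)=e^{i\mu u}\psi(u/\delta)$, which does not depend on $j$. Lemma \ref{lem:unfold} and the bound $\zeta(1+2iU)\ll U^\eps$ give
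\[
|\langle\Psi,f_j\rangle|\gg X^{-\eps}\delta\,|L(\sym u_j,1/2+iU)|.
\]
We have $\|\varphi\|^2\asymp\delta$. The Lie algebra acts on $\phi$ by first-order differential operators whose coefficients are polynomial in $u$ and linear in $s$, with leading coefficients independent of $s$. So $\mathcal S_1(\varphi)\ll X^2\|\varphi\|$.

Finally, translate $v$, $\varphi$ and all $f_j$ by $a(y_0)$. This preserves norms and inner products. By (1) and (2), Proposition \ref{prop:bessel} applies to the translates with $P\asymp X^3$. Thus
\[
\delta^2\sum_{j\in\mathcal J}|L(\sym u_j,1/2+iU)|^2\ll X^\eps B^2\delta.\qedhere
\]
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}
Put
\[
Q=4T^2-U^2,\qquad Z=U+\frac{T^2}U,\qquad\xi=\frac QU,\qquad\eta=\Big(1+\frac{|Q|}Z\Big)^{-1/3},\qquad X=\Delta T+\frac Z\eta.
\]
Then
\begin{equation}\label{eq:sizes}
|\xi|+U+T\ll Z,\qquad\eta^{-3}\ll U,\qquad|Q|\eta^2\le Z/\eta.
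\end{equation}
Let $\mathcal J=\{j:|t_j-T|\le\Delta\}$, and let $v$ be the even function given by
\[
v(r)=\eta^{-1/2}\psi\Big(\frac{r-1}\eta\Big)e^{i\xi r}\qquad(r>0).
\]

We verify (1) with $\mu_1=\xi^2$ and $\mu_2=\xi^2+Q$. Call $A$ an \emph{amplitude} if it is supported in $|r-1|\le\eta/2$ and satisfies $A^{(l)}\ll_l\eta^{-1/2-l}$ for all $l\ge0$. Amplitudes have bounded norm. Direct differentiation gives
\[
(\partial^2+\mu_1)(Ae^{i\xi r})=(A''+2i\xi A')e^{i\xi r}
\]
and
\begin{multline*}
(\mathcal D_j+\mu_2)(Ar^{iU}e^{i\xi r})=\Big[A''+2i\Big(\xi+\frac Ur\Big)A'+Q\Big(\frac1r-1\Big)^2A\\
+\frac{4(t_j^2-T^2)+1/4-iU}{r^2}A\Big]r^{iU}e^{i\xi r}.
\end{multline*}
The value of $\xi$ was chosen so that the coefficient of $Q$ has a double zero at $r=1$. By \eqref{eq:sizes} and the bound $|t_j^2-T^2|\le3\Delta T$, each of the two operators replaces $A$ by $X$ times an amplitude. The same is true of $\partial$. So (1) follows by induction.

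For (2) take $y_0=\eta^2$. Then $\omega(a(y_0))v$ is the sum of $\psi(r-\eta^{-1})e^{i\xi\eta r}$ and its reflection. Applying $\omega(k)$ to the first summand gives, up to a factor of modulus $1$, a modulated translate of $\omega(k)\psi$. Since $K$ is compact, this is $O((1+|r-r_0|)^{-2})$ for some $r_0$, with an absolute implied constant. The reflection is treated in the same way. Therefore, on $\mathfrak S$,
\[
\Theta(g;\omega(a(y_0))v)\ll y^{1/4}\sup_{r_0}\sum_{m\in\frac12\mz}(1+|m\sqrt y-r_0|)^{-2}\ll y^{1/4}.
\]
So Proposition \ref{prop:criterion} applies with $B=1$ and bounds the moment by $X^{1+\eps}$.

It remains to note that $Z\asymp(T+U)^2/U$, $|Q|\ll(T+U)V$ and $T+U\ll UV$. Hence
\[
\frac Z\eta\le Z+Z^{2/3}|Q|^{1/3}\ll\frac{(T+U)^{5/3}V^{1/3}}{U^{2/3}},
\]
which proves the theorem.

\section{Proving Theorem \ref{thm:subweyl}}
Put $\tau=2T-U$ and $N=|\tau|^{1/2}$. By Theorem \ref{thm:main} we may assume that $N$ is large. Take
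\[
\mathcal J=\{j:|t_j-T|\le1\},\qquad X=T,\qquad v(r)=\psi(|r|-1)|r|^{i\tau}.
\]
Then $\beta(r)=\psi(r-1)r^{2iT}$. Let $A$ be an amplitude as above, with $\eta=1$. Since $\tau^2\le T$, the function $r^{-i\tau}\partial^2(Ar^{i\tau})$ is $T$ times an amplitude. So is
\[
r^{-2iT}\mathcal D_j(Ar^{2iT})=A''+\frac{4iT}rA'+\frac{4(t_j^2-T^2)+1/4-2iT}{r^2}A.
\]
Thus (1) holds with $\mu_1=\mu_2=0$.

We shall verify (2) with $y_0=N^{-2}$ and $B=N^{\kappa+\lambda-1/2}$. As $B^2\le V^{\kappa+\lambda-1/2}$, the theorem will follow. The function $\omega(a(y_0))v$ is the sum of
\[
v_+(r)=N^{-1/2}\psi(r/N-1)(r/N)^{i\tau}
\]
and its reflection, which has the same theta functions. So it suffices to treat $v_+$.

A \emph{comb of spacing $p$}, where $p\in\mq_{>0}$, is a functional of the form
\[
\mathcal C(F)=\sum_{m\in\mz}e(\alpha m)F(pm+b),\qquad\alpha,b\in\mr.
\]

\begin{mylemma}\label{lem:comb}
Fix $p$ and a compact subset of $\widetilde G$. Then $\mathcal C(\omega(h)v_+)\ll B$, uniformly for $h$ in this subset and for all combs $\mathcal C$ of spacing $p$.
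\end{mylemma}
\begin{proof}
First let $h=n(x)a(y)\bar n(u)$ lie in a small neighborhood $\Omega$ of the identity. Write $\tau=\pm N^2$. Fourier inversion gives
\[
(\omega(\bar n(u))v_+)(Nr)=N^{3/2}\iint\psi(r'-1)\,e\Big(N^2\Big[\pm\frac{\log r'}{2\pi}+\xi(r-r')-\frac{u\xi^2}4\Big]\Big)dr'\,d\xi.
\]
Integration by parts in $r'$ lets us cut off smoothly to $|\xi|\le1$. For small $u$, integration by parts in $\xi$ then disposes of $r\notin[1/3,3]$. The Hessian of the phase is nondegenerate for small $u$. At $u=0$ the unique critical point is $(r',\xi)=(r,\pm1/(2\pi r))$. Stationary phase with parameters \cite[Theorem 7.7.6]{Ho} therefore gives
\[
(\omega(h)v_+)(Nr)=N^{-1/2}A_h(r)e^{i\tau\Phi_h(r)}+O\big(N^{-10}(1+|r|)^{-2}\big).
\]
Here $A_h$ is supported in $[1/4,4]$ and satisfies $|A_h|+|A_h'|\ll1$. The real function $\Phi_h$ is independent of $N$, and $\Phi_h\to\log$ in $C^\infty[1/4,4]$ as $h\to1$.

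We recall what the definition of an exponent pair gives for logarithmic phases \cite[Chapter 3]{GK}. There are $L$ and $\delta_0>0$ with the following property. Suppose that the first $L$ derivatives of $F(m)$ agree with those of $Y\log m$, up to a relative error $\delta_0$, on an interval in $[N_1,2N_1]$. Then the sum of $e(F(m))$ over this interval is $O((Y/N_1)^\kappa N_1^\lambda+N_1/Y)$.

We may assume that $0\le\alpha<1$ and $0\le b<p$. The function
\[
F(m)=\frac{N^2}{2\pi}\Phi_h\Big(\frac{pm+b}N\Big)\pm\alpha m
\]
satisfies this condition for $1/4\le(pm+b)/N\le4$, with $Y=N^2/2\pi$. For this we need $\Omega$ small in terms of $L$ and $\delta_0$ only, and $N$ large in terms of $p$ and these constants. Partial summation over $O(1)$ dyadic intervals gives $\mathcal C(\omega(h)v_+)\ll_pB$. For bounded $N$ this estimate is trivial. So the lemma holds on $\Omega$, for every $p$.

Next let $\gamma\in\widetilde G$ lie above $SL_2(\mq)$. We claim that $\mathcal C\circ\omega(\gamma)$ is a linear combination of $O_{\gamma,p}(1)$ combs, with coefficients $O_{\gamma,p}(1)$ and spacings depending only on $\gamma$ and $p$. It suffices to check this on the generators $w$ and $n(x)$, $x\in\mq$. For $w$, Poisson summation gives a comb of spacing $1/(2p)$. For $n(x)$, we expand the periodic function $m\mapsto e(xp^2m^2)$ in additive characters. This proves the claim, so the lemma holds on $\gamma\Omega$. Since $SL_2(\mq)$ is dense in $G$, finitely many such sets cover any compact set.
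\end{proof}

Finally, let $g=n(x)a(y)k\in\mathfrak S$ and $R=\lceil\sqrt y\,\rceil$. Then $g=a(R^2)h$, where $h=n(x/R^2)a(y/R^2)k$ lies in a fixed compact set. Hence
\[
\theta_\nu(g;v_+)=R^{1/2}\sum_{m\equiv R\nu\ (2R)}(\omega(h)v_+)(m/2).
\]
Detecting the congruence by additive characters expresses the sum as an average of $2R$ combs of spacing $1/2$, with coefficients of modulus $1$. Lemma \ref{lem:comb} gives $\theta_\nu(g;v_+)\ll By^{1/4}$. This is (2), and Theorem \ref{thm:subweyl} follows from Proposition \ref{prop:criterion}.

\begin{thebibliography}{BJN}

\bibitem[BF1]{BF1} O. Balkanova and D. Frolenkov, \emph{Hybrid subconvexity for Maass form symmetric-square $L$-functions}, preprint (2024).

\bibitem[BF2]{BF2} O. Balkanova and D. Frolenkov, \emph{Moments and non-vanishing of Maass form symmetric square $L$-functions in short intervals}, preprint, arXiv:2609.11119.

\bibitem[BR]{BR} J. Bernstein and A. Reznikov, \emph{Subconvexity bounds for triple $L$-functions and representation theory}, Ann. of Math. (2) 172 (2010), 1679--1718.

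\bibitem[Bl]{Bl} V. Blomer, \emph{On the central value of symmetric square $L$-functions}, Math. Z. 260 (2008), 755--777.

\bibitem[BH]{BH} V. Blomer and G. Harcos, \emph{The spectral decomposition of shifted convolution sums}, Duke Math. J. 144 (2008), 321--339.

\bibitem[BJN]{BJN} V. Blomer, S. Jana, and P. D. Nelson, \emph{The Weyl bound for triple product $L$-functions}, Duke Math. J. 172 (2023), 1173--1234.

\bibitem[Bo]{Bo} J. Bourgain, \emph{Decoupling, exponential sums and the Riemann zeta function}, J. Amer. Math. Soc. 30 (2017), 205--224.

\bibitem[Fo]{Fo} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem[GK]{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.

\bibitem[H-B]{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.

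\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., American Mathematical Society, 2002.

\bibitem[IM]{IM} H. Iwaniec and P. Michel, \emph{The second moment of the symmetric square $L$-functions}, Ann. Acad. Sci. Fenn. Math. 26 (2001), 465--482.

\bibitem[KY]{KY} R. Khan and M. P. Young, \emph{Moments and hybrid subconvexity for symmetric-square $L$-functions}, J. Inst. Math. Jussieu 22 (2023), 2029--2073.

\bibitem[La]{La} J. W. C. Lam, \emph{The second moment of the central values of the symmetric square $L$-functions}, Ramanujan J. 38 (2015), 129--145.

\bibitem[Lu]{Lu} W. Luo, \emph{The spectral mean value for linear forms in twisted coefficients of cusp forms}, Acta Arith. 70 (1995), 377--391.

\bibitem[MV]{MV} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $GL_2$}, Publ. Math. Inst. Hautes \'Etudes Sci. 111 (2010), 171--271.

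\bibitem[N1]{N1} P. D. Nelson, \emph{Bounds for twisted symmetric square $L$-functions via half-integral weight periods}, Forum Math. Sigma 8 (2020), e44.

\bibitem[N2]{N2} P. D. Nelson, \emph{Bounds for standard $L$-functions}, preprint, arXiv:2109.15230.

\bibitem[P1]{P1} \emph{Shifted convolution sums and quantitative quantum ergodicity in short spectral intervals}, preprint, arXiv:2612.42146.

\bibitem[P2]{P2} \emph{The second moment of Rankin--Selberg $L$-functions at special points}, preprint, arXiv:2612.44767.

\bibitem[Sh]{Sh} G. Shimura, \emph{On the holomorphy of certain Dirichlet series}, Proc. London Math. Soc. (3) 31 (1975), 79--98.

\bibitem[Z]{Z} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 105--169.

\end{thebibliography}
\end{document}
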